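\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[margin=1.4in]{geometry}
\usepackage{tipa}

\newcommand{\modal}{{\Diamond}}
\newcommand{\shape}{\text{\textup{\textesh}}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Type}{\mathbf{Type}}
\newcommand{\fib}{\mathsf{fib}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}
\newcommand{\const}{\mathsf{const}}
\newcommand{\tot}{\mathsf{tot}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\BAut}{\mathsf{BAut}}
\newcommand{\BB}{\mathsf{B}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Cart}{\mathbf{Cart}}
\newcommand{\Ht}{\mathbf{H}}
\newcommand{\Kt}{\mathbf{K}}
\newcommand{\trunc}[1]{\left\lVert#1\right\rVert}
\newcommand{\dsum}[1]{({#1}) \times }
\newcommand{\dprod}[1]{({#1}) \to }
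\newcommand{\sslash}{\mathbin{/\mkern-6mu/}}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{axiom}{Axiom}
\newtheorem*{notation}{Notation}

\begin{document}

\title{Modal Fibrations, One Path at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A modal fibration is a map whose fibers are preserved by a modality. Myers characterized these maps in ten ways, one of which says that their modal fibers form a local system. We sharpen this theorem in two directions. First, we remove its surjectivity hypothesis and find the exact class of reflective subuniverses for which each of its clauses holds. Stability under pullback extends beyond modalities, and this leads to a negative answer to a question of Christensen and Rijke. Second, using a local choice axiom which is true in the intended model of Real Cohesive HoTT, we show that a map is a fibration for the shape modality as soon as its fibers over the two ends of each path merely have the same shape. Neither coherence nor crispness is needed. It follows that truncations of discrete types are discrete and that shape preserves $n$-connected types. Finally, we build a model of Shulman's axioms in which these statements fail, so that some extra axiom is necessary.
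\end{abstract}

\tableofcontents

\section{Introduction}

The fibers of a fibration compute its homotopy fibers. A topologist seldom verifies this directly. One checks instead that paths lift, or that the map is well behaved over a cover, and a general theorem does the rest. In this paper we look for the best such theorems in homotopy type theory.

The notion of fibration we use is due to Myers \cite{Mye19}. Given a modality $\modal$ with unit $\eta$, a map $f : X \to Y$, and a point $y : Y$, he considers the \emph{modal prism}
\[
\begin{tikzcd}
\fib_f(y) \arrow[rr, "\delta"] \arrow[dr, "\eta"'] & & \fib_{\modal f}(\eta y) \\
& \modal \fib_f(y) \arrow[ur, "\gamma"'] &
\end{tikzcd}
\]
and calls $f$ a \emph{$\modal$-fibration} when $\gamma$ is an equivalence for every $y$. The motivating example is the shape modality $\shape$ of Shulman's Real Cohesive HoTT \cite{Shu18}, which nullifies the real line and so sends a space to its homotopy type. Summing the prism over $Y$ factors $f$ as
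\[
X \longrightarrow \dsum{y : Y} \modal\fib_f(y) \xrightarrow{\ \tot(\gamma)\ } Y \times_{\modal Y} \modal X \longrightarrow Y.
\]
Following \cite{ChR21}, we call $D_X(x) :\equiv \fib_\eta(\eta x)$ the \emph{disk} around $x : X$. Here is the theorem we set out to improve.

\begin{thm}[{\cite[Theorem 1.2]{Mye19}}]\label{thm:myers}
For a modality $\modal$, these conditions on $f : X \to Y$ are equivalent.
\begin{enumerate}
\item $f$ is a $\modal$-fibration.
\item $\modal$ sends each fiber sequence of $f$ to a fiber sequence.
\item $\modal$ sends each pullback square along $f$ to a pullback square.
\item The comparison $\tot(\gamma)$ is an equivalence.
\item The projection $\dsum{y : Y}\modal\fib_f(y) \to Y$ is $\modal$-\'etale.
\item The map $X \to Y \times_{\modal Y} \modal X$ is $\modal$-connected.
\item The naturality square of $f$ is $\modal$-cartesian.
\item The comparison $\tot(\gamma)$ is a $\modal$-fibration.
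\item The family $\modal\fib_f : Y \to \Type_\modal$ extends along $\eta : Y \to \modal Y$.
\item (Provided the units are surjective.) Each map of disks $D_X(x) \to D_Y(fx)$ is $\modal$-connected.
\end{enumerate}
\end{thm}

Myers also shows that $\modal$-fibrations are stable under pullback \cite[Corollary 3.3]{Mye19}. He leaves open whether this, and with it the rest of the theory, holds for an arbitrary reflective subuniverse \cite[Remark 3.4]{Mye19}. Our first theorem settles the matter clause by clause. Call a reflective subuniverse $L$ a \emph{semimodality} if all of its disks are $L$-connected.

\begin{thm}\label{thm:range}
Let $L$ be a reflective subuniverse. Read the conditions of Theorem \ref{thm:myers} with $L$ in place of $\modal$, and drop the proviso from (10).
\begin{enumerate}
\item[(i)] Conditions (1), (2), (4) and (5) are always equivalent.
\item[(ii)] Condition (8) is equivalent to (1) for all maps if and only if $L$ is a semimodality. This is also necessary and sufficient for $L$-fibrations to be stable under pullback, and for the $L$-equivalences and $L$-\'etale maps to form an orthogonal factorization system.
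\item[(iii)] Any one of (3), (6), (7), (9) and (10) is equivalent to (1) for all maps if and only if $L$ is a modality.
\item[(iv)] Every modality is a semimodality. The statement that every semimodality is a modality is equivalent to the law of excluded middle.
\end{enumerate}
\end{thm}

For localizations of classical spaces, Farjoun and Scherer \cite{FS15}, building on Berrick and Farjoun \cite{BF03}, proved that only nullifications have pullback stable fibrations. Parts (ii) and (iv) show that the internal form of their theorem is exactly as strong as excluded middle. They also answer Question 1 of Christensen and Rijke \cite{CR22}, which asks whether $L$ must be a modality if every map right orthogonal to the $L$-equivalences is $L$-\'etale. Christensen and Rijke proved this when the units are surjective; in general the answer is no.

Our second improvement concerns condition (9), the source of Myers' examples. Extending a family of types over $\shape Y$ is a coherence problem. Myers solves it when all the fibers merely have the shape of a single \emph{crisp} type, one which depends on no continuous parameter \cite[Theorem 6.1]{Mye19}. We show that the coherence can always be omitted. We use a local choice axiom for $\Rb$, stated in Section \ref{sec:paths} and verified there in the intended model of real cohesion.

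\begin{thm}\label{thm:paths}
Assume local choice. These conditions on an arbitrary map $f : X \to Y$ are equivalent.
\begin{enumerate}
\item[(a)] $f$ is a $\shape$-fibration.
\item[(b)] For every path $\alpha : \Rb \to Y$, we have $\trunc{\shape\fib_f(\alpha(0)) = \shape\fib_f(\alpha(1))}$.
\item[(c)] The pullback of $f$ along every path is a $\shape$-fibration.
\item[(d)] The pullback of $f$ along some surjection is a $\shape$-fibration.
\item[(e)] The image of $\shape\fib_f : Y \to \Type_{\shape}$ is discrete.
\end{enumerate}
\end{thm}

As a consequence, maps with a path lifting function are $\shape$-fibrations, and so are all homotopy quotient maps. Moreover, truncations of discrete types are discrete and $\shape$ preserves $n$-connected types. These last two statements are proved for crisp types and left open in general in \cite[Sections 4 and 8]{Mye19}, where the first is suspected to be false.

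One would like Theorem \ref{thm:paths} without any new axiom. That is impossible.

\begin{thm}\label{thm:independence}
There is a local $\infty$-topos satisfying Shulman's axioms for real cohesion in which:
\begin{enumerate}
\item[(i)] none of (b)--(e) is equivalent to (a), and there is even a crisp map with unique path lifting which is not a $\shape$-fibration;
\item[(ii)] for each $k \geq 1$, some $k$-connected type has a shape which is not $1$-connected;
\item[(iii)] for each $n \geq 0$, some discrete type has an $n$-truncation which is not discrete.
\end{enumerate}
\end{thm}

So the two questions of Myers are independent of Shulman's axioms, and both have a positive answer in the intended model.

Theorem \ref{thm:paths} has several ancestors. Condition (d) recalls the local criterion for quasi-fibrations of Dold and Thom \cite{DT58}, and Myers proves a descent theorem for \emph{crisp} \'etale maps in \cite{Mye22}. Externally, Madsen and Weiss \cite[Appendix A.2]{MW07} obtain homotopy pullbacks of sheaves on manifolds from a concordance lifting property. Our axiom is modelled on the local choice axioms of synthetic algebraic geometry and synthetic Stone duality \cite{CCH24, CCGM24}, and is a relative of the Bunge--Dubuc covering property used in \cite{Mye22}.

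In Section \ref{sec:prism} we recall what we need about reflective subuniverses, and in Section \ref{sec:semi} we prove Theorem \ref{thm:range}. In Section \ref{sec:mere} we find the exact hypothesis on a modality under which the coherence in (9) can be dropped. We verify this hypothesis for $\shape$ in Section \ref{sec:paths}, draw consequences in Section \ref{sec:consequences}, and construct the model of Theorem \ref{thm:independence} in Section \ref{sec:model}.

\begin{notation}
As in \cite{Mye19}, we write $\dsum{a : A} B(a)$ for pair types and $\dprod{a : A} B(a)$ for function types. A map $h : A \to Z$ is \emph{constant} if we have a point in the fiber of $\const : Z \to (A \to Z)$ over $h$. Numbers (1)--(10) always refer to Theorem \ref{thm:myers}. We work in the type theory of \cite{UFP13}, with pushouts.
\end{notation}

\section{Reflective Subuniverses and the Modal Prism}\label{sec:prism}

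A \emph{reflective subuniverse} $L$ is a class of \emph{local} types, together with maps $\eta_X : X \to LX$ into local types such that $(LX \to Z) \to (X \to Z)$ is an equivalence for each local $Z$. It is a \emph{modality} if the local types are closed under dependent sums; we then write $\modal$ for $L$ and say \emph{modal} for local.

A map $f$ is an \emph{$L$-equivalence} if $Lf$ is an equivalence, and any $L$-equivalence into a local type is called a \emph{unit}. A type $A$ is \emph{$L$-connected} if $LA$ is contractible. In that case $\const : Z \to (A \to Z)$ is an equivalence for every local $Z$. A map is $L$-connected if its fibers are, and a square is \emph{$L$-cartesian} if its gap map is $L$-connected. A map is \emph{$L$-\'etale} if its naturality square is a pullback. We use the following facts from \cite[Section 1]{RSS20} and \cite[Proposition 1.1]{CR22}.
\begin{itemize}
\item[(R1)] Local types are closed under dependent products, identity types and pullbacks. In particular, if $Z$ is local then so is the proposition that $Z$ is contractible.
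\item[(R2)] A product of two units is a unit. For any family $P$, the map $\dsum{y : Y} P(y) \to \dsum{y : Y} LP(y)$ is an $L$-equivalence.
\item[(R3)] $L$ is a modality if and only if every unit is $L$-connected. In that case, a section of a family of local types over $LX$ may be defined on points of the form $\eta x$.
\item[(R4)] The $L$-equivalences are exactly the maps left orthogonal to all $L$-\'etale maps. Every map between local types is $L$-\'etale.
\end{itemize}

By (R1), the modal prism makes sense for any $L$. We name the pieces of the resulting factorization of $f : X \to Y$ as follows:
\[
\bar X :\equiv \dsum{y : Y} L\fib_f(y), \qquad G_f :\equiv Y \times_{LY} LX.
\]
We write $\bar f : \bar X \to Y$ for the projection, and $g_f : X \to G_f$ for the gap map of the naturality square. Note that the formation of $\bar f$ commutes with pullback.

\begin{lem}\label{lem:formal}
For any $L$, conditions (1), (2), (4) and (5) are equivalent, and so are (6) and (7). A map is $L$-\'etale if and only if it is an $L$-fibration with local fibers.
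\end{lem}
\begin{proof}
Conditions (2) and (4) restate (1), and (7) restates (6). The map $X \to \bar X$ is an $L$-equivalence by (R2), and its composite with $\bar X \to G_f \to LX$ is $\eta_X$. So $\bar X \to LX$ is a unit, and $\tot(\gamma)$ is the gap map of the naturality square of $\bar f$. This shows that (4) and (5) are equivalent. For the last claim, $f$ is \'etale when each $\delta = \gamma \circ \eta$ is an equivalence, and the codomain of $\delta$ is local.
\end{proof}

\section{Fibrations beyond Modalities}\label{sec:semi}

For a modality, every fiber of a unit is $L$-connected. We will ask this only of the fibers which have a point.

\begin{defn}
A reflective subuniverse $L$ is a \emph{semimodality} if the disk $D_X(x) \equiv \fib_\eta(\eta x)$ is $L$-connected for every type $X$ and every $x : X$.
\end{defn}

A semimodality has no induction principle in general. It does retain induction for identifications, and that will be enough.

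\begin{lem}\label{lem:induction}
Let $L$ be a semimodality, $u : LX$, and let $z, z'$ be points of a local type $Z$. From a function $\fib_\eta(u) \to (z = z')$ we obtain an identification $z = z'$.
\end{lem}
\begin{proof}
Let $X'$ be the pushout of $\eta_X$ along itself, with codiagonal $\nabla : X' \to LX$. The inclusion $\inl : LX \to X'$ is a pushout of an $L$-equivalence, hence an $L$-equivalence. Since $\nabla \circ \inl = \id$, the map $\nabla$ is a unit. Its fiber over $u$ is therefore the disk around $\inl(u)$, which is $L$-connected.

That fiber is also the pushout of the fibers over $u$, namely the suspension of $\fib_\eta(u)$. The given function defines a map from this suspension to $Z$ taking the poles to $z$ and $z'$, and any such map is constant.
\end{proof}

\begin{lem}\label{lem:fiber}
Let $L$ be a semimodality, $h : A \to E$ a map into a local type, and $\tilde h : LA \to E$ its extension. If $\fib_h(e)$ is $L$-connected, then $\fib_{\tilde h}(e)$ is contractible.
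\end{lem}
\begin{proof}
The type $T :\equiv \fib_{\tilde h}(e)$ is local, so the induced map $j : \fib_h(e) \to T$ is constant, say at $t_0$. For any $t \equiv (v, r) : T$, the fiber of $j$ over $t$ is equivalent to $\fib_\eta(v)$. Thus we have a function $\fib_\eta(v) \to (t_0 = t)$, and Lemma \ref{lem:induction} gives $t_0 = t$.
\end{proof}

\begin{prop}\label{prop:factor}
Let $L$ be a semimodality. Then every pullback of a map between local types is $L$-\'etale, and $g_f : X \to G_f$ is an $L$-equivalence for every $f$.
\end{prop}
\begin{proof}
Let $q : A \to B$ be such a pullback. Maps from $B$ to local types factor through $\eta_B$, so we may assume that $q$ is the pullback along $\eta_B$ of some $p : E \to LB$ with $E$ local. Let $h : A \to E$ be the other projection; then $p \circ \tilde h = Lq$. If $e : E$ lies over $\eta b$, then $\fib_h(e) \simeq D_B(b)$, so $\fib_{\tilde h}(e)$ is contractible by Lemma \ref{lem:fiber}. Hence the second map in
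\[
\fib_q(b) \xrightarrow{\ \delta\ } \fib_{Lq}(\eta b) \longrightarrow \fib_p(\eta b)
\]
is an equivalence. So is the composite, and therefore so is $\delta$.

For the second claim, let $\pi : G_f \to LX$ be the projection, so that $\tilde\pi \circ Lg_f = \id$. The fibers $T_u :\equiv \fib_{\tilde\pi}(u)$ are thus pointed and local. For $x : X$ we have $\fib_\pi(\eta x) \simeq D_Y(fx)$, so $T_{\eta x}$ is contractible by Lemma \ref{lem:fiber}. For arbitrary $u$ and $t, t' : T_u$, this gives a function $\fib_\eta(u) \to (t = t')$, and so $t = t'$ by Lemma \ref{lem:induction}. Therefore $\tilde\pi$ is an equivalence, and so is $Lg_f$.
\end{proof}

We can now say how far pullback stability extends. Condition (f) below is the form in which (9) survives; for a modality, the two say the same thing.

\begin{thm}\label{thm:semi}
For a reflective subuniverse $L$, the following are equivalent.
\begin{enumerate}
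\item[(a)] $L$ is a semimodality.
\item[(b)] $L$-\'etale maps are stable under pullback.
\item[(c)] $L$-fibrations are stable under pullback.
\item[(d)] Every map right orthogonal to all $L$-equivalences is $L$-\'etale.
\item[(e)] A map is an $L$-fibration if and only if its comparison $\tot(\gamma)$ is one.
\item[(f)] A map $f : X \to Y$ is an $L$-fibration if and only if $L\fib_f$ extends along $\eta_Y$ to a family whose total space is local.
\end{enumerate}
When they hold, the $L$-equivalences and $L$-\'etale maps form an orthogonal factorization system.
\end{thm}
\begin{proof}
Conditions (b) and (c) are equivalent by Lemma \ref{lem:formal}. Condition (d) implies (b), by (R4) and the pullback stability of right orthogonality.

Assume (a); we prove (d), (e) and (f) using Proposition \ref{prop:factor}. The projection $G_f \to Y$ is always \'etale, being a pullback of $Lf$. If $f$ is right orthogonal to the $L$-equivalences, then by cancellation so is $g_f$. But $g_f$ is an $L$-equivalence, so it is orthogonal to itself and hence invertible. This proves (d). Together with (R4), it shows that the factorizations $X \to G_f \to Y$ belong to an orthogonal factorization system.

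For (e), if $f$ is a fibration then $\tot(\gamma)$ is an equivalence, hence a fibration. Conversely, $\tot(\gamma)$ has local fibers, so if it is a fibration then it is \'etale. Then $\bar f$ is a composite of two \'etale maps, and (5) holds. For (f), a fibration has the extension $\fib_{Lf}$. Conversely, an extension with local total space exhibits $\bar f$ as a pullback of a map between local types, so again (5) holds.

It remains to derive (a) from each of (b), (e) and (f). Fix $x : X$, put $D :\equiv D_X(x)$, and let $i : D \to X$ be the projection. It is the pullback of $\eta x : \ast \to LX$ along $\eta_X$, and it has local fibers, so its comparison $\tot(\gamma)$ is just $g_i$. The canonical homotopy from $\eta_X \circ i$ to the constant map at $\eta x$ extends over $LD$. This identifies $G_i$ with $D \times LD$, and $g_i$ with
\[
(\id, \eta) : D \to D \times LD.
\]
This map is \'etale, because by (R2) its naturality square is the pullback
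\[
\begin{tikzcd}[column sep=large]
D \arrow[r, "\eta"] \arrow[d, "{(\id,\eta)}"'] & LD \arrow[d, "\Delta"] \\
D \times LD \arrow[r, "\eta \times \id"'] & LD \times LD.
\end{tikzcd}
\]
So each of (b), (e) and (f) implies that $i$ is a fibration. Then $(\id, \eta)$ is an equivalence, and so is its retraction $D \times LD \to D$. Since $D$ has a point, $LD$ is contractible.
\end{proof}

The other clauses of Theorem \ref{thm:myers} go no further than modalities. On the other hand, the last of them needs no proviso.

\begin{thm}\label{thm:sharp}
Fix one of the conditions (3), (6), (7), (9), (10), the last without its proviso. It is equivalent to (1) for all maps if and only if $L$ is a modality.
\end{thm}
\begin{proof}
Suppose that $L$ is a modality. Only (10) is not covered by Theorem \ref{thm:myers}. For $u : LX$, let $\Phi(u)$ say that $\fib_{\eta_X}(u) \to \fib_{\eta_Y}(Lf(u))$ is $L$-connected. The fibers of these maps are the fibers of $g_f$, so (6) says that $\Phi(u)$ holds for all $u$, while (10) says that $\Phi(\eta x)$ holds for all $x$. But $\Phi(u)$ is local by (R1), so these agree by (R3).

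For the converse, we show that each $\eta_X$ is $L$-connected. Observe that $X \to \ast$ is always a fibration, as is each point $u : \ast \to LX$. Also, if $\eta_X$ is a fibration then it is $L$-connected, since $L\eta_X$ is an equivalence.
\begin{itemize}
\item If (1) implies (3), then $L$ preserves the pullback of $u$ along $\eta_X$, so $L\fib_\eta(u)$ is contractible.
\item If (1) implies (6) or (7), then the gap map of $X \to \ast$, which is $\eta_X$, is $L$-connected.
\item The map $\eta_X$ satisfies (9) because its codomain is local. So it is a fibration if (9) implies (1).
\item If (1) implies (10), then applying this to $X \to \ast$ shows that the disks of $X$ are $L$-connected. The disks of $LX$ are contractible, so $\eta_X$ satisfies (10). If also (10) implies (1), then $\eta_X$ is a fibration.\qedhere
\end{itemize}
\end{proof}

To see that the two theorems describe different classes, we need an example.

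\begin{prop}\label{prop:example}
For a proposition $Q$, the operator
\[
L_Q X :\equiv \trunc{X} \times (Q \to X), \qquad \eta x :\equiv (|x|, \const_x),
\]
is a semimodality. If it is a modality, then $Q \vee \neg Q$.
\end{prop}
\begin{proof}
Call $Z$ local if $\trunc{Z}$ implies that $Z$ is $Q$-null, meaning that $\const : Z \to (Q \to Z)$ is an equivalence. Recall that $X \mapsto (Q \to X)$ is the reflection into $Q$-null types \cite{RSS20}. If $L_Q X$ is inhabited then it is $Q \to X$, so it is local.

Let $Z$ be local. Precomposition with $\eta$ may be written as
\[
\big(\trunc{X} \to ((Q \to X) \to Z)\big) \longrightarrow \big(\trunc{X} \to (X \to Z)\big).
\]
So it suffices to assume $\trunc{X}$ and show that $((Q \to X) \to Z) \to (X \to Z)$ is an equivalence. In doing so we may assume a point of the codomain. Then $Z$ is merely inhabited, hence $Q$-null, and the claim follows. Thus $L_Q$ is a reflective subuniverse.

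The disk around $x$ is $D \simeq \dsum{x' : X}(Q \to x' = x)$. It has a point, and it is contractible if $Q$ holds. So both factors of $L_Q D$ are contractible.

Finally, take $X :\equiv \ast + Q$ and $u :\equiv (|\inl(\ast)|, \inr)$. If $L_Q$ is a modality, then $L_Q\fib_\eta(u)$ is contractible, so there merely is an $x : X$ with $x = \inr(q)$ for all $q : Q$. If $x$ lies in the left summand then $\neg Q$, and if it lies in the right summand then $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
Parts (i)--(iii) are Lemma \ref{lem:formal} and Theorems \ref{thm:semi} and \ref{thm:sharp}. Modalities are semimodalities by (R3), and the converse implies excluded middle by Proposition \ref{prop:example}.

Now assume excluded middle, let $L$ be a semimodality, and let $u : LX$. If $\fib_\eta(u)$ is merely inhabited, then it is merely a disk, and so is $L$-connected. If it is empty, then every local type is a proposition by Lemma \ref{lem:induction}. In that case $LX$ is contractible and $\fib_\eta(u) \simeq X$ is again $L$-connected.
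\end{proof}

\begin{rmk}
In any $\infty$-topos with a non-complemented subterminal object $Q$, such as sheaves on the Sierpi\'nski space, $L_Q$ satisfies (d) of Theorem \ref{thm:semi} without being a modality. This is the promised answer to \cite[Question 1]{CR22}.
\end{rmk}

\section{Fibrations from Merely Constant Fibers}\label{sec:mere}

From now on $\modal$ is a modality. A type is \emph{separated} if its identity types are modal. The universe $\Type_\modal$ is separated, and hence so are its subtypes, such as $\BAut(F) :\equiv \dsum{Z : \Type_\modal}\trunc{F = Z}$. The image of a small type in $\Type_\modal$ is equivalent to a small type by the join construction \cite{Rij17}, so we may apply $\modal$ to it.

We begin by localizing condition (9) to the disks. The next lemma is a variant of the local triviality criteria of \cite{BF03} and \cite[Section 4]{ChR21}.

\begin{lem}\label{lem:disks}
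A map $f : X \to Y$ is a $\modal$-fibration if and only if $\modal\fib_f$ is constant on every disk of $Y$.
\end{lem}
\begin{proof}
Write $E :\equiv \modal\fib_f$. If $E$ extends along $\eta$, it is constant on the fibers of $\eta$. Conversely, define the modal type
\[
\tilde E(u) :\equiv \dprod{(y, p) : \fib_\eta(u)} E(y).
\]
On the $\modal$-connected type $D_Y(y)$, the family $E$ is constant with modal value. So evaluation at the center of the disk is an equivalence $\tilde E(\eta y) \simeq E(y)$, and (9) holds.
\end{proof}

We can now say exactly when the identifications in (9) may be truncated.

\begin{thm}\label{thm:mere}
For a modality $\modal$, the following are equivalent.
\begin{enumerate}
\item[(a)] A map $f : X \to Y$ is a $\modal$-fibration if and only if $\eta y = \eta y'$ implies $\trunc{\modal\fib_f(y) = \modal\fib_f(y')}$.
\item[(b)] If there is a type $F$ with $\trunc{\modal\fib_f(y) = F}$ for all $y$, then $f$ is a $\modal$-fibration.
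\item[(c)] Every map into a $0$-connected type is a $\modal$-fibration.
\item[(d)] For every pointed $0$-connected $B$, the map $\modal\Omega B \to \Omega\modal B$ is an equivalence.
\item[(e)] The unit of every $0$-connected separated type is an embedding.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (a) implies (b). Over a $0$-connected base all fibers are merely equal, so (b) implies (c). Applying (c) to the base point $\ast \to B$ gives (d).

Assume (d), and let $B$ be $0$-connected and separated. At any base point, $\Omega B$ is modal, so $\Omega B \to \Omega\modal B$ is an equivalence. Any two points of $B$ are merely equal, so $\eta_B$ is an embedding.

Assume (e). The forward direction of (a) follows from (9). For the other, put $E :\equiv \modal\fib_f$ and fix $y$. By hypothesis, $E$ maps $D_Y(y)$ into the $0$-connected separated type $B :\equiv \BAut(E(y))$. Since the disk is $\modal$-connected, $\eta_B \circ E$ is constant on it, with value $\eta_B(E(y))$. Since $\eta_B$ is an embedding, $E$ is constant on it too. Now apply Lemma \ref{lem:disks}.
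\end{proof}

Condition (a) still refers to identifications in $\modal Y$. For a nullification, we would prefer to test only on the generator. So let $\modal$ be nullification at a pointed type $(A, a_0)$, and call maps out of $A$ \emph{paths}. Since $A$ is pointed, every proposition is modal. Hence subtypes of modal types are modal and all units are surjective.

\begin{defn}
We say that $\modal$ has \emph{path descent} if the following holds. Whenever $S$ is separated and $e : U \to S$ is a surjection such that $e \circ \alpha$ is constant for every path $\alpha$ in $U$, the type $S$ is modal.
\end{defn}

\begin{thm}\label{thm:descent}
The following are equivalent.
\begin{enumerate}
\item[(a)] $\modal$ has path descent.
\item[(b)] A map $f : X \to Y$ is a $\modal$-fibration whenever there is a surjection $e : U \to Y$ such that, for all $\alpha : A \to U$ and $a : A$,
\[
\trunc{\modal\fib_f(e\alpha(a_0)) = \modal\fib_f(e\alpha(a))}.
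\]
\end{enumerate}
When they hold, the image of $\modal\fib_f$ is modal for every $f$ as in (b), and every $0$-connected separated type is modal. In particular, the conditions of Theorem \ref{thm:mere} hold.
\end{thm}
\begin{proof}
Assume (a). Taking $U :\equiv \ast$ shows that $0$-connected separated types are modal. Let $f$ and $e$ be as in (b), put $E :\equiv \modal\fib_f$, and let $S \subseteq \Type_\modal$ be the image of $E$. Then $S$ is separated and $E \circ e : U \to S$ is surjective. For a path $\alpha$ in $U$, the path $E \circ e \circ \alpha$ lands in $\BAut(E(e\alpha(a_0)))$. That type is modal, so the path is constant. By path descent, $S$ is modal. Therefore $E : Y \to S$ extends along $\eta_Y$, which is (9).

Assume (b), and let $e : U \to S$ be as in the definition of path descent. For $s_0 : S$, the map $s_0 : \ast \to S$ has the modal fibers $s_0 = s$, and these are constant along each $e \circ \alpha$. So this map is a fibration, which says that $(s_0 = s) \to (\eta s_0 = \eta s)$ is an equivalence for all $s$. Thus $\eta_S$ is an embedding. It is also surjective, so $S$ is modal.
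\end{proof}

\section{$\shape$-Fibrations are Detected by Paths}\label{sec:paths}

Let $\Rb$ be the Dedekind reals, pointed at $0$, and let $\shape$ be nullification at $\Rb$. Its modal types are called \emph{discrete}. Real Cohesive HoTT \cite{Shu18} also has \emph{crisp} variables, on which a term may depend discontinuously, and a coreflection $\flat$ on crisp types. Its axioms are crisp forms of excluded middle and choice, together with:
\begin{itemize}
\item[($\Rb\flat$)] a crisp type $X$ is discrete if and only if $\flat X \to X$ is an equivalence;
\item[(T)] for $x : \Rb$, the proposition $x > 0$ is codiscrete.
\end{itemize}
None of these is used in our positive results. We use the following axiom instead. For $k : \Nb$ and $0 \leq i < 2^k$, consider the open interval
\[
J_{k,i} :\equiv \left(\frac{i-1}{2^k},\, \frac{i+2}{2^k}\right) \subseteq \Rb.
\]
It contains the points $i/2^k$ and $(i+1)/2^k$ and the intervals $J_{k+1,2i}$ and $J_{k+1,2i+1}$. As a type, it is equivalent to $\Rb$.

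\begin{axiom}[Local choice]
Let $P : \Rb \to \Type$ satisfy $\dprod{t : \Rb}\trunc{P(t)}$. Then there merely exists $k : \Nb$ such that $P$ has a section over $J_{k,i}$ for each $0 \leq i < 2^k$.
\end{axiom}

The intended model of real cohesion is the $\infty$-topos $\Ht$ of sheaves, for open covers, on the category $\Cart$ of the spaces $\Rb^n$ and continuous maps. We recall its standard properties from \cite{Shu18, Sch13}; see also \cite[Section VI.9]{MM92}. It is local, and its Dedekind reals are represented by $\Rb$. Constant presheaves are sheaves, and they are exactly the $\Rb$-null objects. The shape of a manifold is its homotopy type.

\begin{prop}\label{prop:valid}
Local choice holds in $\Ht$.
\end{prop}
\begin{proof}
It suffices to check the axiom in a representable context $V$. There, the data is an effective epimorphism $P \to V \times \Rb$. It has sections over the members of some open cover of $V \times \Rb$. Let $v \in V$. The set $\{v\} \times [-1, 2]$ is compact, so by the Lebesgue number lemma there are an open ball $V' \ni v$ and a number $k$ such that each $V' \times J_{k,i}$ lies in one member of the cover. So the required $k$ and sections exist over $V'$. These balls cover $V$, which is the meaning of mere existence.
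\end{proof}

The heart of the matter is the next theorem. The idea is the classical one of transporting along a path by subdividing it. The point to watch is that the subdivision only merely exists, whereas we need an actual identification in a type which may be untruncated.

\begin{thm}\label{thm:choice.descent}
Local choice implies that $\shape$ has path descent.
\end{thm}
\begin{proof}
Let $S$ be separated, and let $e : U \to S$ be a surjection which makes every path in $U$ constant. If $J \simeq \Rb$, then $\const : S \to (J \to S)$ is an embedding. Indeed, on identifications it is the map $(s = s') \to (J \to s = s')$, and $s = s'$ is discrete.

Fix a path $\beta : \Rb \to S$. We will construct an identification $\tau(\beta) : \beta(0) = \beta(1)$. By the previous paragraph, the type
\[
C_{k,i} :\equiv \dsum{s : S}\big(\dprod{t : J_{k,i}} s = \beta(t)\big)
\]
is a proposition. Hence so is $T_k :\equiv \dprod{i < 2^k} C_{k,i}$. A point $(s, h) : C_{k,i}$ gives an identification
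\[
h(i/2^k)^{-1} \cdot h((i+1)/2^k) \;:\; \beta(i/2^k) = \beta((i+1)/2^k),
\]
and concatenating these defines $\tau_k : T_k \to (\beta(0) = \beta(1))$. Restriction to smaller intervals defines $r_k : T_k \to T_{k+1}$. Passing from $\tau_k$ to $\tau_{k+1} \circ r_k$ only inserts a factor $h(m) \cdot h(m)^{-1}$ at each midpoint $m$, so these two maps are homotopic. We therefore get a map
\[
\tau_\infty : T_\infty \to (\beta(0) = \beta(1))
\]
out of the sequential colimit $T_\infty$ of the $T_k$.

If some $T_k$ has a point, then all later ones are contractible, and so is $T_\infty$. Now apply local choice to $P(t) :\equiv \fib_e(\beta(t))$. There merely is a $k$ such that $\beta$ lifts to $U$ over each $J_{k,i}$. Since $J_{k,i} \simeq \Rb$, each lift is a path in $U$, so $\beta$ is constant on $J_{k,i}$. Thus some $T_k$ merely has a point. Contractibility is a proposition, so $T_\infty$ is contractible, and we let $\tau(\beta)$ be the value of $\tau_\infty$ at its center.

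This construction is a function of $\beta$. So for any path $\beta$ we have
\[
t \mapsto \tau(s \mapsto \beta(st)) \;:\; \dprod{t : \Rb} \beta(0) = \beta(t).
\]
Hence the embedding $\const : S \to (\Rb \to S)$ is surjective, and $S$ is discrete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:paths}]
Pullback stability shows that (a) implies (c), and (a) trivially implies (d). Since $\shape\Rb$ is contractible, (9) shows that (c) implies (b).

Each of (b) and (d) gives the hypothesis of Theorem \ref{thm:descent}(b). For (b), take $e :\equiv \id$ and use the paths $s \mapsto \alpha(st)$. For (d), take the given surjection $e : U \to Y$; by (9), the family $\shape\fib_f \circ e$ factors through $\shape U$ and so is constant on paths. By Theorems \ref{thm:choice.descent} and \ref{thm:descent}, each of (b) and (d) therefore implies (e). Finally, (e) implies (9), and hence (a).
\end{proof}

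\begin{rmk}
We have used only the ring structure of $\Rb$, its rational intervals, and their equivalence with $\Rb$. So this section applies equally to the smooth line in sheaves on smooth manifolds.
\end{rmk}

\section{Truncations of Discrete Types are Discrete}\label{sec:consequences}

Throughout this section we assume local choice. The first two corollaries remove the crispness hypotheses from the main results of \cite{Mye19} on truncation, connectivity and higher groups. Let $\shape_n$ be the reflection into discrete $n$-types.

\begin{cor}\label{cor:truncation}
If $D$ is discrete, then so is $\trunc{D}_n$. For every type $X$ we have $\shape_n X \simeq \trunc{\shape X}_n$, and if $X$ is $n$-connected then so is $\shape X$.
\end{cor}
\begin{proof}
We induct on $n$, for all $D$ at once. Propositions are discrete, which covers $n \leq -1$. Each identity type of $\trunc{D}_{n+1}$ is merely of the form $\trunc{x = y}_n$ with $x, y : D$, so $\trunc{D}_{n+1}$ is separated by the inductive hypothesis. It receives a surjection from $D$, in which all paths are constant. By path descent it is discrete.

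So $\trunc{\shape X}_n$ is a discrete $n$-type, and it has the universal property of $\shape_n X$. If $X$ is $n$-connected, then $\const : Z \to (X \to Z)$ is an equivalence for every $n$-type $Z$, so $\shape_n X$ is contractible.
\end{proof}

Recall that an $\infty$-group is the loop space $G$ of a pointed $0$-connected type $\BB G$. An action of $G$ on $X$ is a family over $\BB G$ with fiber $X$ at the base point, and $X \sslash G$ is its total space.

\begin{cor}
For any $\infty$-group $G$, the type $\shape\BB G$ is a delooping of $\shape G$, and $\BB G$ is discrete if $G$ is. For any action, $X \to X \sslash G$ and $X \sslash G \to \BB G$ are $\shape$-fibrations. More generally, any map whose fibers merely have the shape of one type, crisp or not, is a $\shape$-fibration.
\end{cor}
\begin{proof}
By Theorem \ref{thm:descent}, $0$-connected separated types are discrete and all parts of Theorem \ref{thm:mere} hold. The type $\shape\BB G$ is $0$-connected by Corollary \ref{cor:truncation}. The map $X \to X \sslash G$ is a pullback of $\ast \to \BB G$.
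\end{proof}

We can also recover the most familiar source of fibrations. Say that $f : X \to Y$ is a \emph{Hurewicz fibration} if the map
\[
(\Rb \to X) \longrightarrow X \times_Y (\Rb \to Y), \qquad \alpha \mapsto (\alpha(0), f \circ \alpha),
\]
has a section, and that it has \emph{unique path lifting} if this map is an equivalence.

\begin{cor}\label{cor:hurewicz}
Every Hurewicz fibration is a $\shape$-fibration. A map is $\shape$-\'etale if and only if it has unique path lifting.
\end{cor}
\begin{proof}
Let $f$ be a Hurewicz fibration and $\alpha$ a path in $Y$. Put $F_t :\equiv \fib_f(\alpha(t))$ and $Z :\equiv \dsum{t : \Rb} F_t$. We claim that for each $c : \Rb$, the inclusion $j : F_c \to Z$ is a $\shape$-equivalence. Given $(t, x) : Z$, lift the path $s \mapsto \alpha((1-s)t + sc)$ starting from $x$. This gives points $H_s(t, x) : F_{(1-s)t + sc}$ with $H_0(t, x) = x$. Put $r :\equiv H_1 : Z \to F_c$. Then $H$ gives a path in $Z$ from each $z$ to $jr(z)$, and at $t = c$ it gives a path in $F_c$ from each $x$ to $rj(x)$. So $\shape r$ is inverse to $\shape j$. Therefore $\shape F_0 \simeq \shape Z \simeq \shape F_1$, and Theorem \ref{thm:paths}(b) applies.

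Unique path lifting means right orthogonality to the $\shape$-equivalence $0 : \ast \to \Rb$, so \'etale maps have it by (R4). Conversely, a map with unique path lifting has discrete fibers and is a Hurewicz fibration, so it is \'etale by Lemma \ref{lem:formal}.
\end{proof}

Cherubini and Rijke \cite[Section 3]{ChR21} ask whether the \'etale maps for nullification at a pointed type can be described by orthogonality to the base point. For $\Rb$, Corollary \ref{cor:hurewicz} says that they can in $\Ht$. We will now see that they cannot in general.

\section{A Model in which Crispness Matters}\label{sec:model}

In this section we work externally. As in \cite{Shu18}, we take local $\infty$-toposes as the semantics of the theory, and our independence claims are meant in this sense. Apart from the word ``crisp'', the statements we refute belong to ordinary homotopy type theory, which is interpreted in any $\infty$-topos \cite{Shu19}.

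The plan is to glue to $\Ht$ one new object which has many paths but no nonconstant real functions. Over its generic point, the real line will fall apart into a set of points.

\subsection{The site}

Let $P$ be the topological space $\Rb^{\Nb}$, and write $P$ also for the sheaf on $\Cart$ which it represents. Let $\mathcal{C}$ be the category obtained from $\Cart$ by adding an object $U$ with the same underlying set as $P$, and the following functions as new morphisms:
\begin{itemize}
\item the continuous maps $\Rb^n \to P$, as maps $\Rb^n \to U$;
\item all constant maps out of $U$, and the identity of $U$.
\end{itemize}
These are closed under composition. A sieve on $\Rb^n$ covers if it contains a jointly surjective family of open embeddings of $\Rb^n$. Only the maximal sieve covers $U$. A covering sieve on $\Rb^n$ contains all constant maps, so its pullback to $U$ is maximal, and we have a Grothendieck topology. Let $\Kt$ be the $\infty$-topos of sheaves on $\mathcal{C}$.

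Let $\rho$ denote restriction of presheaves to $\Cart$. Its left adjoint $\rho_!$ extends a presheaf $X$ by $(\rho_! X)(U) = X(\Rb^0)$, since $\Rb^0$ is initial among Cartesian spaces under $U$. The covering sieves on $\Rb^n$ in $\mathcal{C}$ are exactly $\rho_!$ of those in $\Cart$. So a presheaf $X$ is a sheaf if and only if $\rho X$ is one, and sheafification commutes with $\rho$ and leaves $X(U)$ unchanged. We draw three conclusions.
\begin{itemize}
\item The functors $\rho : \Kt \to \Ht$ and $X \mapsto X(U)$ preserve limits and colimits, and they are jointly conservative.
\item The functor $\rho_! : \Ht \to \Kt$ preserves colimits and finite limits.
\item Constant presheaves are sheaves, and evaluation at $\Rb^0$ preserves colimits. So $\Kt$ is local, and $\flat X$ is the constant sheaf on $X(\Rb^0)$.
\end{itemize}

Put $\partial U := \rho_! P$. This is the subobject of $U$ containing every map into $U$ except the identity. A type $N$ in the context $u : U$ is an object over $U$, and we write $\Gamma(V, N)$ for its space of sections over $V \to U$. The space $\Gamma(U, N)$ is the fiber of $N(U) \to U(U)$ over the identity, so $\Gamma(U, -)$ commutes with truncations.

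\begin{lem}
The Dedekind reals of $\Kt$ are represented by $\Rb$.
\end{lem}
\begin{proof}
A Dedekind real $x$ over an object is given by its subobjects $[q < x]$ and $[x < q]$, for rational $q$, subject to the usual geometric axioms. The subobjects of $\Rb^n$ are the same in $\Kt$ as in $\Ht$, because a map $U \to \Rb^n$ and the point which is its value factor through each other. So the reals over $\Rb^n$ are the continuous functions, as in $\Ht$.

A union of subobjects of $U$ is all of $U$ only if one of them is. So for a real $x$ over $U$, the sets $\{q \mid [q < x] = U\}$ and $\{q \mid [x < q] = U\}$ form a cut $a$, and $x$ is the constant $a$. Hence the reals over $U$ are the maps $U \to \Rb$ in $\mathcal{C}$.
\end{proof}

Let $R$ be the constant sheaf on the set of real numbers. The square
\begin{equation}\label{eq:pushout}
\begin{tikzcd}
\partial U \times R \arrow[r] \arrow[d] & U \times R \arrow[d] \\
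\partial U \times \Rb \arrow[r] & U \times \Rb
\end{tikzcd}
\tag{$\ast$}
\end{equation}
is a pushout. Indeed, $\rho$ inverts its horizontal maps and evaluation at $U$ inverts its vertical maps. All our counterexamples come from the following consequence.

\begin{lem}\label{lem:boundary}
If $N$ is a discrete type in the context $u : U$, then $\Gamma(U, N) \to \Gamma(\partial U, N)$ is an embedding.
\end{lem}
\begin{proof}
Since $N$ is discrete, $\Gamma(V \times \Rb, N) \simeq \Gamma(V, N)$ for every $V \to U$. Taking sections over \eqref{eq:pushout} therefore gives
\[
\Gamma(U, N) \simeq \Gamma(\partial U, N) \times_{\Gamma(\partial U, N)^R} \Gamma(U, N)^R.
\]
So for each fiber $Z$ of the restriction map, the diagonal $Z \to Z^R$ is an equivalence. Its retract $Z \to Z^2$ is then an equivalence too, so $Z$ is a proposition.
\end{proof}

\begin{prop}
$\Kt$ satisfies Shulman's axioms.
\end{prop}
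\begin{proof}
The crisp classical axioms hold because $\Kt$ is local over classical spaces and every object of $\mathcal{C}$ has a point. Axiom (T) says that a map from a representable to $\Rb$ is positive as soon as it is positive at every point, which is clear.

For ($\Rb\flat$), we must show that an object is $\Rb$-null exactly when it is constant. Scaling contracts $P$, so for the constant sheaf on a space $A$ we have
\[
\Map(\partial U, A) \simeq \Map_{\Ht}(P, A) \simeq A, \qquad \Map(\partial U \times \Rb, A) \simeq A.
\]
By \eqref{eq:pushout}, $\Map(U \times \Rb, A) \simeq A \times_{A^R} A^R \simeq A$. Also $\Map(\Rb^n \times \Rb, A) \simeq A$, so $A$ is $\Rb$-null.

Conversely, if $X$ is $\Rb$-null then $X(\Rb^n) \simeq X(\Rb^0)$ for all $n$, so $\rho X$ is constant. By Lemma \ref{lem:boundary}, the map $X(U) \to \Map(\partial U, X) \simeq X(\Rb^0)$ is an embedding. It has a section, induced by $U \to \Rb^0$, so it is an equivalence. Thus $X$ is constant.
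\end{proof}

\subsection{Maps which fail to be fibrations}

\begin{proof}[Proof of Theorem \ref{thm:independence}(i)]
Consider the crisp embedding $\partial U \to U$. We claim that, internally, a path in $U$ which starts in $\partial U$ stays in $\partial U$. Over a Cartesian context there is nothing to prove. Over $U$, a path is a map $\alpha : U \times \Rb \to U$, and it lands in $\partial U$ exactly when $\alpha_t : U \to U$ is constant for each real number $t$. Now each $\alpha_t$ is a constant or the identity. Choose $p, p' \in P$ whose first coordinates are $0$ and $1$. The first coordinate of $\alpha_t(p') - \alpha_t(p)$ is a continuous function of $t$, equal to $0$ in the first case and $1$ in the second. So the same case holds for all $t$, which proves the claim.

It follows that $\partial U \to U$ has unique path lifting. Reparametrizing, we see that its fiber is constant along every path, so it satisfies (b) and (c) of Theorem \ref{thm:paths}. However, $\shape U$ is contractible, since $\Map(U, A) \simeq A$ for every constant $A$. If the embedding were a $\shape$-fibration, then by (9) the proposition $u \in \partial U$ would be independent of $u$. This is false, since $\partial U$ has a point and $\partial U \neq U$.

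Next, in the context $u : U$, let $F :\equiv \ast + (u \in \partial U)$. This is a subtype of the two-element set, so it is discrete. Over $\partial U$ it has an automorphism swapping the summands. This automorphism does not extend over $U$, because $\inl$ is the only section of $F$ over $U$. So
\[
\Gamma(U, \BAut(F)) \to \Gamma(\partial U, \BAut(F))
\]
is not surjective on loops, and $\BAut(F)$ is not discrete by Lemma \ref{lem:boundary}. Hence the $\shape$-fibration $F \to \ast$ fails (e).

Finally, the base point $\ast \to \BAut(F)$ is surjective, and its pullback along itself is the $\shape$-fibration $\Aut(F) \to \ast$. So it satisfies (d). If it were a $\shape$-fibration, then the unit of the $0$-connected separated type $\BAut(F)$ would be a surjective embedding, and $\BAut(F)$ would be discrete.
\end{proof}

The last example is a homotopy quotient map with merely constant fibers. So crispness cannot be dropped from Theorems 5.9, 6.1 or 7.7 of \cite{Mye19} using Shulman's axioms alone.

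\subsection{Connectivity and truncation}

\begin{proof}[Proof of Theorem \ref{thm:independence}(ii) and (iii)]
Fix $k \geq 1$. For $x \in P$, let $|x|$ be the Euclidean norm of its first $k+1$ coordinates. Consider the open sets
\[
O = \{|x| < 2\}, \qquad V = \{|x| > 1\}, \qquad W = \{|x| > 2\},
\]
regarded through $\rho_!$ as subobjects of $\partial U$. We have $O \cup V = \partial U$, $W \subseteq V$, and $O \cap W = \emptyset$. The inclusion $W \subseteq V$ is a homotopy equivalence of spaces homotopy equivalent to $S^k$.

Let $A$ be the constant sheaf on $K(\Zb, k+1)$. In the context $u : U$, form the join
\[
N :\equiv A \ast (u \in O),
\]
pointed by the base point of $A$. The map $A \to N$ is a pushout of the $k$-connected map $A \times (u \in O) \to (u \in O)$, so $N$ is $k$-connected. Over $O$ the type $N$ is contractible, and so $\Gamma(\partial U, N) \simeq \Gamma(V, N)$. Over $W$ we have $N \simeq A$, and so $\shape N \simeq A$ there. The pointed composite
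\[
\Map(V, A) \to \Gamma(V, N) \simeq \Gamma(\partial U, N) \to \Gamma(\partial U, \shape N) \to \Gamma(W, \shape N) \simeq \Map(W, A)
\]
is restriction from $V$ to $W$, which is an equivalence. Since $\pi_1\Map(V, A) = H^k(S^k; \Zb) = \Zb$, there is a loop $\ell$ in $\Gamma(\partial U, N)$ whose image in $\Gamma(\partial U, \shape N)$ is not null.

By Lemma \ref{lem:boundary}, this image is the restriction of a loop $\ell'$ at the base point of $\Gamma(U, \shape N)$, and $\ell'$ is not null either. As $\Gamma(U, -)$ commutes with truncations, $\shape N$ is not $1$-connected. This proves (ii).

For (iii), take $k > n$ and let $D :\equiv \Omega\shape N$, a discrete type. The loop $\ell'$ and the trivial loop lie in different components of $\Gamma(U, D)$, and hence of
\[
\Gamma(U, \trunc{D}_n) \simeq \trunc{\Gamma(U, D)}_n.
\]
Their restrictions to $\partial U$ both come from sections of $\trunc{\Omega N}_n$. That type is contractible, since $\Omega N$ is $(k-1)$-connected, so the two restrictions agree. Thus $\Gamma(U, \trunc{D}_n) \to \Gamma(\partial U, \trunc{D}_n)$ is not an embedding, and $\trunc{D}_n$ is not discrete by Lemma \ref{lem:boundary}.
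\end{proof}

We have seen that Shulman's axioms leave the shape of types depending on a parameter undetermined, and that local choice supplies what is needed to recognize fibrations. By Theorem \ref{thm:descent}, path descent is precisely the principle required. We do not know whether it is strictly weaker than local choice in real cohesion.

\end{document}
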